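# Equality and Counting in Two-Variable Term-Modal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Term modalities, as in 'every agent knows of someone that they chair the meeting,' let a logic quantify over the agents whose knowledge it describes. The two-variable fragment of term-modal logic is known to be decidable without equality. With equality it loses the finite model property, and its decidability has been open. We prove that it is decidable, even with counting quantifiers. With expanding domains, the setting in which the problem was posed, satisfiability is N2ExpTime-complete. It stays decidable with constant domains and for the epistemic logic **S5**, although in these two cases it is undecidable if the set of agents must be finite. Without equality, we lower the known 2ExpSpace bound to an optimal NExpTime.

## 1 Introduction

*Term modalities* are modal operators indexed by individual variables (Fitting, Thalmann, and Voronkov 2001). They are used in epistemic reasoning and planning when the set of agents is not fixed in advance (Liberman, Achen, and Rendsvig 2020). For example, that every agent knows of someone that they chair the meeting is written
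$$\forall x\,\exists y\,\Box_x \mathsf{Chair}(y).$$

In ordinary first-order modal logic, two variables already give undecidability (Kontchakov, Kurucz, and Zakharyaschev 2005). Padmanabha and Ramanujam (2019; 2023) showed that term-modal logic behaves better. Its two-variable fragment without equality is decidable in 2ExpSpace, with a NExpTime lower bound. Their proof duplicates agents, which equality can detect, and they showed that equality destroys the finite model property. They left open both the decidability of the fragment with equality and the complexity gap. To our knowledge, neither has been settled since.

To see what equality adds, extend the example with
$$\forall x\,\bigl(\Diamond_x\top\wedge\Box_x\,\forall x\forall y\,(\mathsf{Chair}(x)\wedge\mathsf{Chair}(y)\to x=y)\bigr).$$
Now 'the chair' is a *non-rigid designator*: it picks one individual in each accessible world, but not always the same one. The relation $\Box_x\mathsf{Chair}(y)$ becomes a function on agents, which two-variable first-order logic cannot express.

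Our starting point is the insight of Artale et al. (2024) that non-rigid designators amount to counting across worlds. They describe a world by a vector over $\mathbb N_\infty=\mathbb N\cup\{\infty\}$ that counts the elements of each type. They obtain modal witnesses by permuting elements of the same type, and they exploit the monotonicity of counts in expanding domains. In their logics a modal operator sees one element at a time, so one vector per world suffices. The formula $\Box_x\psi(x,y)$ sees two elements. But it looks only at the successors of $x$, and so one vector *per agent* suffices. The new difficulty is that these vectors must fit together as the degrees of a single edge-coloured graph. We give finite certificates for the existence of such graphs.

Table 1 lists the results. For constant domains with equality we prove decidability, but no elementary upper bound.

| models | without equality | with equality (and counting) | with equality (and counting), finite domains |
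|---|---|---|---|
| expanding | NExpTime-complete [T 7] | N2ExpTime-complete [T 8, 11] | decidable [T 12] |
| constant | NExpTime-complete [T 7] | decidable [T 5], N2ExpTime-hard [T 11] | undecidable [T 12] |
| **S5** | NExpTime-complete [T 7] | decidable [T 5], N2ExpTime-hard [T 11] | undecidable [T 12] |

*Table 1: Satisfiability in two-variable term-modal logic.*

Full proofs are in the appendices.

**Related Work.** Other decidable term-modal fragments restrict quantification (Orlandelli and Corsi 2018) or replace it by assignments (Wang, Wei, and Seligman 2022). Allowing one constant as a modal index makes the two-variable fragment undecidable (Padmanabha and Ramanujam 2023).

With ordinary modalities, decidability is usually obtained from *monodicity*, which allows one free variable under a modal operator (Wolter and Zakharyaschev 2001). Hampson and Kurucz (2015) showed that counting endangers it. Artale et al. (2025) proved that the monodic two-variable fragment with counting is decidable for $\mathbf K_n$ and $\mathbf{S5}_n$. Our language is not monodic.

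Our certificates, with finitely many exceptional vertices and finitely many sorts of generic ones, descend from the decidability proof for $C^2$, the two-variable logic with counting (Grädel, Otto, and Rosen 1997; see also Pratt-Hartmann 2005). That proof concerns degree constraints with fixed thresholds. With constant domains we need to handle arbitrary constraints that are closed under limits. Our separation of small and large numbers is in the style of Rackoff (1978). Multiplication by local cardinality constraints was used for undecidability by Bednarczyk et al. (2021).

## 2 Preliminaries

Formulas of $\mathsf{TML}^2_C$ are given by
$$\varphi::=P(z_1,\dots,z_m)\mid x=y\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists^{\ge j}z\,\varphi\mid\Diamond_z\varphi,$$
where $z,z_i\in\{x,y\}$, $m\geq 0$, and $j\ge1$ is written in binary. The variable $z$ is free in $\Diamond_z\varphi$. We identify $y=x$ with $x=y$ and use the usual abbreviations. The fragment $\mathsf{TML}^2_=$ allows only $j=1$, and $\mathsf{TML}^2$ also omits equality.

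A *model with expanding domains* has a set $W$ of worlds, a non-empty set $D_w$ of *agents* for each $w\in W$, and an interpretation of the predicates over each $D_w$. For each agent $a$ it has a relation $R_a\subseteq W\times W$ such that $wR_av$ implies $a\in D_w\subseteq D_v$. The model has *constant domains* if all $D_w$ coincide. It is an **S5** *model* if, in addition, each $R_a$ is an equivalence relation on $W$.

We write $w\models\psi[a,b]$ if $\psi$ holds at $w$ under $x\mapsto a$, $y\mapsto b$. Quantifiers range over $D_w$, and
$$w\models\Diamond_x\psi[a,b]\quad\text{iff}\quad v\models\psi[a,b]\text{ for some }v\text{ with }wR_av.$$
The clause for $\Diamond_y$ uses $R_b$.

Fix an input formula $\varphi$ of modal depth $n$. Let $\psi^-$ be the result of exchanging $x$ and $y$ everywhere in $\psi$. Let $\Phi$ be the least set that contains $\varphi$ and $x=y$ and is closed under subformulas and $\cdot^-$. Let $\Phi_d$ consist of its members of modal depth at most $d$, and put $k=2^{|\Phi|}$.

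## 3 Reasoning Problems and Reductions

For each of the three classes of models we consider two problems.

- **Satisfiability:** is $\varphi$ true at some world of some model, under some assignment?
- **Finite satisfiability:** the same question, with every $D_w$ required to be finite.

Models are first-order structures with a sort of worlds and a sort of agents, and formulas translate into first-order logic in the standard way. Hence unsatisfiability is recursively enumerable and the compactness theorem applies. By the Löwenheim–Skolem theorem we assume that all domains are countable, and $\infty$ stands for $\aleph_0$.

**From S5 to Constant Domains.** The epistemic case needs no separate algorithm.

**Proposition 1.** *In each of the three languages, satisfiability in* **S5** *models is polytime-reducible to satisfiability with constant domains.*

The reduction asserts the **S5** axioms for the subformulas of $\varphi$ up to depth $n$; see Appendix A.

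## 4 Term Modalities and Counting

A *$d$-type* is a subset $\tau$ of $\Phi_d$, and $\tau^-=\{\psi^-\mid\psi\in\tau\}$. There are at most $k$ of them. A *$d$-graph* is a non-empty countable set $D$ with a map $t$ from $D\times D$ to $d$-types such that $t(b,a)=t(a,b)^-$, and $(x=y)\in t(a,b)$ iff $a=b$.

If $t(a,b)=\sigma$, then $b$ is a *$\sigma$-neighbour* of $a$. If also $a\neq b$, then $(a,b)$ is an *edge* of *colour* $\sigma$. A *matching* is a set of edges with pairwise disjoint ends. The *profile* of $a$ is the vector $r_a$ over $\mathbb N_\infty$ in which $r_a(\sigma)$ is the number of $\sigma$-neighbours of $a$. Vectors are compared coordinatewise.

Each world $w$ has a $d$-graph on $D_w$, given by $t(a,b)=\{\psi\in\Phi_d\mid w\models\psi[a,b]\}$. Let $\mathsf{Real}_d$ be the set of profiles occurring in these graphs, over all models under the domain assumption at hand. Then $\varphi$ is satisfiable iff $u(\tau)>0$ for some $u\in\mathsf{Real}_n$ and $\tau\ni\varphi$.

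**Admissible Profiles.** A vector $v$ indexed by $d$-types is *coherent* if the following hold, where $\tau$ ranges over the types with $v(\tau)>0$ and formulas range over $\Phi_d$.

- **C1** The entries of $v$ at types containing $x=y$ sum to $1$. Let $\delta$ be the one such type with $v(\delta)=1$.
- **C2** $\neg\psi\in\tau$ iff $\psi\notin\tau$, and $\psi\wedge\chi\in\tau$ iff $\psi,\chi\in\tau$.
- **C3** If $y$ is not free in $\psi$, then $\psi\in\tau$ iff $\psi\in\delta$.
- **C4** Two atoms with the same predicate are either both in $\delta$ or both outside it.
- **C5** $\exists^{\ge j}y\,\psi\in\delta$ iff $\sum_{\tau\ni\psi}v(\tau)\ge j$.

A *demand* of $v$ is a pair $(\tau,\psi)$ with $v(\tau)>0$ and $\Diamond_x\psi\in\tau$. A *transfer* for it is a matrix $m$ over $\mathbb N_\infty$, indexed by $d$-types $\rho$ and $(d-1)$-types $\rho'$, such that:

- **M1** $\sum_{\rho'}m(\rho,\rho')=v(\rho)$ for every $\rho$.
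- **M2** If $m(\rho,\rho')>0$, then $\rho$ and $\rho'$ agree on $x=y$, and $\chi\in\rho'$ implies $\Diamond_x\chi\in\rho$ for all $\Diamond_x\chi\in\Phi_d$.
- **M3** $m(\tau,\tau')>0$ for some $\tau'\ni\psi$.

With constant domains, $m$ *fits* a vector $u$ if its vector of column sums equals $u$. With expanding domains, it suffices that this vector is at most $u$. We call $v$ *admissible* if it is coherent and each of its demands has a transfer that fits some $u\in\mathsf{Real}_{d-1}$. There are no demands when $d=0$.

**Lemma 2.** *A $d$-graph is the graph of a world in some model iff all its profiles are admissible.*

Distinct agents can be given disjoint sets of successors, so their demands do not interact. One transfer serves all pairs $(a,b)$ of type $\tau$, after permuting the elements of that type.

**Blueprints and Certificates.** A *blueprint* consists of

- a finite $d$-graph on a set $A$, and a subset $F\subseteq A$;
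- a finite set $S$ of *sorts*, disjoint from $A$, with an extension of the graph to $A\cup\{p\}$ for each $p\in S$;
- a *target* vector $v_e$ satisfying C1 for each $e\in A\cup S$.

Let $c_e$ be the profile of $e$ in the graph on $A\cup\{e\}$. We say that $e$ *lacks* $\sigma$ if $c_e(\sigma)<v_e(\sigma)$. We require:

- **B1** $c_e\le v_e$ for all $e$.
- **B2** $v_a(t(a,p))=\infty$ for all $a\in A$ and $p\in S$.
- **B3** If $f\in F$ lacks $\sigma$, then $\sigma=t(f,p)$ for some $p\in S$.
- **B4** If $e\notin F$ lacks $\sigma$, then some $p\in S$ lacks $\sigma^-$.
- **B5** For all $p,q\in S$ there is $\sigma$ with $v_p(\sigma)=v_q(\sigma^-)=\infty$.

**Lemma 3.** *For every blueprint there is a $d$-graph containing $A$ in which each $a\in A$ has profile $v_a$ and every other vertex has profile $v_p$ for some $p\in S$.*

A *$d$-certificate* for $u$ is a blueprint with coherent targets such that $u=v_a$ for some $a\in A$. For every demand of every target, it also contains a transfer and a $(d-1)$-certificate for a vector that this transfer fits. Certificates are finite and can be checked in time polynomial in their size and $k$. Induction on $d$, using Lemmas 3 and 2, gives:

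**Lemma 4.** *If $u$ has a $d$-certificate, then $u\in\mathsf{Real}_d$.*

## 5 Reasoning with Constant Domains

**Theorem 5.** *$\mathsf{TML}^2_C$ satisfiability is decidable with constant domains and in* **S5** *models.*

With constant domains, admissible profiles can obey non-linear arithmetic constraints, as Section 7 shows. So we do not try to describe $\mathsf{Real}_d$, and use only that it is closed under limits. A sequence in $\mathbb N_\infty$ *converges* to $j\in\mathbb N$ if it is eventually $j$, and to $\infty$ if it eventually exceeds each natural number. Every sequence of vectors has a convergent subsequence.

**Lemma 6.** *For every $d$-graph and vertex $o$ there is a blueprint with $o\in A$ and $v_o=r_o$ in which every target is a profile of the graph or a limit of such profiles.*

It follows that every vector in $\mathsf{Real}_d$ has a certificate. Hence satisfiability and its complement are both recursively enumerable.

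Without equality, one can take $A=\{o\}$. This gives a tight bound, which also holds for expanding domains.

**Theorem 7.** *$\mathsf{TML}^2$ satisfiability is* NExpTime*-complete with expanding domains, with constant domains, and in* **S5** *models.*

## 6 Reasoning with Expanding Domains

**Theorem 8.** *With expanding domains, $\mathsf{TML}^2_C$ satisfiability is in* N2ExpTime.

A successor world may now contain new agents, so it imposes only upper bounds on counts. Write $v\approx_Bv'$ if $\min(v(\tau),B)=\min(v'(\tau),B)$ for all $\tau$. Let ${\downarrow}X$ be the downward closure of a set $X$ of vectors. Let $B_0\geq 2$ be least such that $B_0\ge j$ for every $\exists^{\geq j}$ in $\varphi$. The next two lemmas, both for expanding domains, pass a threshold from one modal depth to the next.

**Lemma 9.** *If ${\downarrow}\mathsf{Real}_{d-1}$ is closed under $\approx_C$, where $C\geq B_0$, then the admissible vectors of depth $d$ are closed under $\approx_{kC}$.*

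**Lemma 10.** *Let $B\geq 2$, $E=3k(1+kB)^2+2kB(B+1)^k+1$ and $C=E^{2k+1}$. For every $d$-graph and vertex $o$ there is a blueprint with $o\in A$, $v_o\ge r_o$, $|A|<C$ and $|S|\le2k$. Each of its targets is $\approx_B$-equivalent to a profile of the graph and has all finite entries below $C$.*

The resulting bound is optimal, even without counting quantifiers.

**Theorem 11.** *$\mathsf{TML}^2_=$ satisfiability is* N2ExpTime*-hard with expanding domains, with constant domains, and in* **S5** *models. This holds already at modal depth 3.*

Non-rigid designators let each agent compare one of its degrees with the square of another. A tournament is a linear order exactly when the sum of its squared out-degrees is maximal (Kendall and Babington Smith 1940). So we can force a linear order of doubly exponential length, and from it a grid.

## 7 Reasoning with Finitely Many Agents

**Theorem 12.** *(1) With constant domains and in* **S5** *models, finite satisfiability is undecidable for $\mathsf{TML}^2_=$.*

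*(2) With expanding domains, finite satisfiability is decidable for $\mathsf{TML}^2_C$.*

With constant domains, successor worlds can test cardinalities for equality, which yields Diophantine equations. There is no conflict with Theorem 5, because the encoding of an unsolvable equation may have infinite models. With expanding domains, Dickson's Lemma reduces all such tests to thresholds.

## 8 Discussion and Future Work

Equality leaves two-variable term-modal logic decidable, and with expanding domains it costs exactly one exponential. The exact complexity with constant domains remains open, since the proof of Theorem 5 relies on compactness and does not bound the size of certificates. Our inductions also rely on bounded modal depth, so transitive frames and common knowledge require further work.

## A Proofs for Section 3

**Proof of Proposition 1.** Let $\theta$ be the conjunction, over all $\Diamond_x\psi\in\Phi$, of
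$$\forall x\forall y\,\bigl((\psi\to\Diamond_x\psi)\wedge(\Diamond_x\Diamond_x\psi\to\Diamond_x\psi)\wedge(\Diamond_x\psi\to\Box_x\Diamond_x\psi)\bigr).$$
Put $\varphi^*=\varphi\wedge\bigwedge_{i\le n}(\forall x\,\Box_x)^i\theta$. Since $\theta$ is true throughout every **S5** model, an **S5** model of $\varphi$ satisfies $\varphi^*$.

Conversely, let $\varphi^*$ hold at $w_0$ in a model with constant domains. The new worlds are the paths $s=w_0a_1w_1\cdots a_iw_i$ of length $i\le n$ with $w_{h-1}R_{a_h}w_h$ and $a_h\ne a_{h+1}$. Predicates at $s$ are interpreted as at its last world $\bar s$. Let $R'_a$ be the least equivalence relation containing all pairs $(s,saw)$.

We show by induction on $\chi$ that, if $s$ has length $i$ and $\chi\in\Phi_{n-i}$, then $\chi[a,b]$ holds at $s$ iff it holds at $\bar s$. Up to symmetry, the only non-trivial case is $\chi=\Diamond_x\psi$, where $i<n$.

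Let $r$ be $s$ without its last step if that step is labelled $a$, and let $r=s$ otherwise. The $R'_a$-class of $s$ consists of $r$ and the paths $raw$ with $\bar rR_aw$. These have length at most $i+1$, so the induction hypothesis applies to $\psi$. Thus $\chi[a,b]$ holds at $s$ iff $\psi[a,b]$ holds at $\bar r$ or at one of its $R_a$-successors. By the first implication of $\theta$ at $\bar r$, this is equivalent to $\bar r\models\chi[a,b]$. By the other two, it is equivalent to $\bar s\models\chi[a,b]$. ∎

## B Proofs for Section 4

**Proof of Lemma 2.** (⇒) Profiles at a world $w$ are clearly coherent. Let $(\tau,\psi)$ be a demand of $r_a$. Choose $b$ with $t(a,b)=\tau$ and $w'$ with $wR_aw'$ and $w'\models\psi[a,b]$. Let $m(\rho,\rho')$ count the $b'\in D_w$ such that $(a,b')$ has $d$-type $\rho$ at $w$ and $(d-1)$-type $\rho'$ at $w'$. This is a transfer, and it fits the profile of $a$ at $w'$.

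(⇐) Let $(D,t)$ have admissible profiles. Create a world $w$ with $D_w=D$. Put a tuple in a predicate iff it is the instance, under some $(a,b)$, of an atom in $t(a,b)$.

Two atoms of $\Phi$ with the same instance give the same verdict. If the tuple has two distinct entries, this follows from $t(b,a)=t(a,b)^-$. If all its entries equal $c$, then C3 and symmetry reduce both verdicts to $t(c,c)$, where C4 applies. For a nullary atom, C3 and symmetry show that $t(a,a)$, $t(a,b)$ and $t(b,b)$ agree on it, for all $a,b$.

Now take any $a,b\in D$ and $\Diamond_x\psi\in t(a,b)$. Let $m$ be a transfer for the demand $(t(a,b),\psi)$ of $r_a$ that fits the profile of an agent $a'$ at a world $w'$ of some model. Let $\tau'$ be as in M3.

By M1, the $\rho$-neighbours of $a$ can be split into parts of sizes $m(\rho,\rho')$, with $b$ in the part for $(t(a,b),\tau')$. Since $m$ fits, there is an injection $h\colon D\to D_{w'}$ that sends each part $(\rho,\rho')$ to $\rho'$-neighbours of $a'$. With constant domains we can choose $h$ bijective. By M2, $h(a)=a'$. Take a fresh copy of that model, rename its agents so that $h$ becomes the identity, and make the copy of $w'$ an $R_a$-successor of $w$.

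Do this for all $a,b,\psi$. The result obeys the domain assumption, and truth within the copies is unchanged. We show by induction that $w\models\chi[a,b]$ iff $\chi\in t(a,b)$, for $\chi\in\Phi_d$. The claim for $\chi$ implies that for $\chi^-$, so we need not treat $\exists^{\ge j}x$ and $\Diamond_y$.

Atoms were handled above. Booleans follow from C2, and $\exists^{\ge j}y$ from C3 and C5. If $\Diamond_x\psi\in t(a,b)$, then the copy added for $(a,b,\psi)$ provides a witness. If $\psi[a,b]$ holds at an $R_a$-successor of $w$, then M2 for the transfer used there gives $\Diamond_x\psi\in t(a,b)$. ∎

**Proof of Lemma 3.** Let $\Sigma$ be the set of types lacked by some sort. By B4, $\Sigma$ is closed under $\cdot^-$. By C1 and B1, no lacked type contains $x=y$, so all colours used below are legitimate.

We build an increasing chain of finite graphs, starting from $A$. Each new vertex is a *copy* of some sort $p$ and has target $v_p$. A *deficit* is a pair $(e,\sigma)$ such that $e$ currently has fewer $\sigma$-neighbours than its target prescribes. We maintain two invariants:

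1. No profile exceeds its target.
2. If $(e,\sigma)$ is a deficit and $e\notin F$, then $\sigma\in\Sigma$.

Both hold initially by B1 and B4.

By default, a new copy $z$ of $p$ has $t(z,z)=t(p,p)$ and $t(z,a)=t(p,a)$ for $a\in A$. It is joined to each earlier copy of a sort $q$ by a colour given by B5 for $(p,q)$. By B1, B2 and B5, this preserves the first invariant. The profile of $z$ is at least $c_p$, so the second is preserved too.

We treat a deficit $(e,\sigma)$ as follows. If $e\in F$, add a default copy of a sort $p$ with $t(e,p)=\sigma$, which exists by B3.

If $e\notin F$, then $\sigma\in\Sigma$, so some sort $p$ lacks $\sigma^-$. Add a copy $z$ of $p$, but set $t(e,z)=\sigma$ in place of the default. The vertex $e$ stays within its target because it had a deficit. If $v_p(\sigma^-)$ is finite, then no default edge from $z$ to a copy has colour $\sigma^-$. Hence $z$ has at most $c_p(\sigma^-)+1\le v_p(\sigma^-)$ such neighbours, and the first invariant holds.

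The profile of $z$ can fall below $c_p$ only if $e\in A\setminus F$, and then only at $t(p,e)$. In that case $e$ lacks $t(e,p)$ by B2, so $t(p,e)\in\Sigma$ by B4. Thus the second invariant holds.

Visit every pair $(e,\sigma)$ infinitely often, treating it whenever it is a deficit. In the union of the chain, every profile equals its target. ∎

## C Proofs for Section 5

We use two simple facts about graphs, here and in Appendix D. First, the ends of a maximal matching of colour $\sigma$ meet every edge of colour $\sigma$. The second is the following.

**Lemma 13.** *Let $X,Y$ be disjoint sets of $kB$ vertices each. For some $\sigma$, a vertex of $X$ has at least $B$ $\sigma$-neighbours in $Y$, and a vertex of $Y$ has at least $B$ $\sigma^-$-neighbours in $X$.*

*Proof.* Some colour occurs on at least $kB\cdot B$ of the $(kB)^2$ edges from $X$ to $Y$. Average over $X$ and over $Y$. ∎

**Proof of Lemma 6.** Call $\sigma$ *spread* if there is an infinite matching of colour $\sigma$. Then $\sigma^-$ is spread too. Let $F$ consist of $o$ and the ends of one maximal matching for each type that is not spread. So $F$ is finite, and every edge with both ends outside $F$ has a spread colour.

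Let $A$ consist of $F$ and all $\sigma$-neighbours of those $f\in F$ with $r_f(\sigma)<\infty$, for all $\sigma$. Put $v_a=r_a$ for $a\in A$.

The sorts are the following infinite sequences $z_0,z_1,\dots$ of distinct vertices outside $A$:

- (i) for each spread $\sigma$, the sources of an infinite matching of colour $\sigma$ that avoids $A$;
- (ii) for each $f\in F$ and $\sigma$ with $r_f(\sigma)=\infty$, a sequence of $\sigma$-neighbours of $f$.

Passing to subsequences, assume that in each sort $p$ the types $t(z_i,z_i)$ and $t(z_i,a)$, for $a\in A$, do not depend on $i$, and that the profiles $r_{z_i}$ converge. These types define the graph on $A\cup\{p\}$, and the limit is $v_p$. It satisfies C1.

Conditions B1 and B2 are immediate. If $f\in F$ lacks $\sigma$, then $r_f(\sigma)=\infty$, and (ii) gives B3.

For B4, suppose $e\notin F$ lacks $\sigma$. Then $e$ itself, or a late member of $e$ if it is a sort, has an edge of colour $\sigma$ to a vertex outside $A$. So $\sigma$ and $\sigma^-$ are spread. Let $p$ be the sort from (i) for $\sigma^-$. All its members have more than $c_p(\sigma^-)$ $\sigma^-$-neighbours, so $p$ lacks $\sigma^-$.

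For B5, let $B$ exceed all finite entries of $v_p$ and $v_q$. Choose disjoint sets of $kB$ members of $p$ and of $q$, late enough that their profiles agree with $v_p$ and $v_q$, respectively, on those entries. Lemma 13 gives $\sigma$ with $v_p(\sigma)=v_q(\sigma^-)=\infty$. ∎

**Proof of Theorem 5.** By Proposition 1, it suffices to treat constant domains.

First, $\mathsf{Real}_d$ is closed under limits. Let $u_i\in\mathsf{Real}_d$ converge to $u$. Consider the first-order theory of a model with a distinguished world and agent, saying that the agent has exactly $u(\tau)$ $\tau$-neighbours if $u(\tau)$ is finite, and at least $j$ of them for every $j$ otherwise. Any finite part is satisfied by a witness for $u_i$ with $i$ large. So the theory has a countable model, and $u\in\mathsf{Real}_d$.

Next, every $u\in\mathsf{Real}_d$ has a $d$-certificate, by induction on $d$. Apply Lemma 6 to a vertex with profile $u$ in the graph of a world. All targets lie in $\mathsf{Real}_d$, so they are admissible by Lemma 2. Their demands have transfers that fit vectors in $\mathsf{Real}_{d-1}$, and these have certificates.

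With Lemma 4, $\varphi$ is satisfiable iff there is an $n$-certificate for some $u$ with $u(\tau)>0$ and $\varphi\in\tau$. So satisfiability is recursively enumerable. Its complement is too, by Section 3. ∎

**Proof of Theorem 7.** The lower bound holds for two-variable first-order logic without equality (Fürer 1984). For the upper bound, Proposition 1 leaves constant and expanding domains, which we treat together.

Given a model of $\varphi$, replace each agent $a$ by copies $(a,i)$ for $i\in\mathbb N$. The copies satisfy the same atoms as $a$, and $R_{(a,i)}=R_a$. This preserves all formulas of $\Phi$ other than $x=y$.

In the new model, the type of an edge depends only on the underlying agents. So every colour that occurs on an edge is spread. Every profile has one entry $1$, at its type containing $x=y$, and all other entries in $\{0,\infty\}$.

The proof of Lemma 6 therefore yields $A=F=\{o\}$ and at most $2k$ sorts. There are only finitely many profiles, so every target is a profile at the same world. The transfers read off from successors, as in Lemma 2, have entries in $\{0,1,\infty\}$ and fit profiles of the same model.

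Recursively, we obtain a certificate that is a tree of depth at most $n$, whose branching and node size are polynomial in $k$. Its size is $2^{O(|\varphi|^2)}$, so it can be guessed and checked in NExpTime. Lemma 4 gives soundness. ∎

## D Proofs for Section 6

**Proof of Lemma 9.** Let $v$ be admissible and $v'\approx_{kC}v$. As $kC\ge B_0$, the vector $v'$ is coherent and has the same demands. Take a transfer $m$ for a demand of $v$ whose column sums lie in ${\downarrow}\mathsf{Real}_{d-1}$.

If $v'(\rho)>v(\rho)$, then $v(\rho)\ge kC$, so row $\rho$ has an entry that is at least $C$. Increase this entry until the row sums to $v'(\rho)$. The column sums stay in their $\approx_C$-class.

Then, wherever $v'(\rho)<v(\rho)$, decrease entries of row $\rho$ until it sums to $v'(\rho)$. Since $v'(\rho)\geq1$, we can keep the entry required by M3 positive. The result is a transfer for $v'$ with column sums in ${\downarrow}\mathsf{Real}_{d-1}$. ∎

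**Proof of Lemma 10.** Let $\mu(\sigma)$ be the supremum of the sizes of matchings of colour $\sigma$. Note that $\mu(\sigma)=\mu(\sigma^-)$. There are at most $2k$ numbers $\mu(\sigma)$ and $r_o(\sigma)$. So for some $\theta\in\{1,E,\dots,E^{2k}\}$, none of them lies in $[\theta,\theta E)$. In this proof, call $\sigma$ *spread* if $\mu(\sigma)\ge\theta E$. Define three sets.

- $F$ consists of $o$, the ends of a maximal matching for each type that is not spread, and all $\sigma$-neighbours of $o$ for each $\sigma$ with $r_o(\sigma)<\theta$.
- $A$ extends $F$ by $\min(B,r_f(\sigma))$ $\sigma$-neighbours of $f$, for all $f\in F$ and all $\sigma$.
- $A^+$ extends $A$ by all $\sigma$-neighbours of $a$, for all $a\in A$ and $\sigma$ with $r_a(\sigma)<B$.

Then $|F|\le3k\theta$ and $|A^+|\le3k\theta(1+kB)^2$. Every edge with both ends outside $F$ has a spread colour.

Call $z\notin A^+$ *typical* if at least $2kB$ vertices outside $F$ have a profile $\approx_B$-equivalent to $r_z$. There are at most $(B+1)^k$ equivalence classes, so fewer than $\theta E$ vertices are not typical. We can therefore choose as sorts:

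- (i) for each spread $\sigma$, the source of an edge of colour $\sigma$ with both ends typical;
- (ii) for each $\sigma$ with $r_o(\sigma)\ge\theta E$, a typical $\sigma$-neighbour of $o$.

The graphs on $A\cup\{p\}$ are the induced ones. For $f\in F$ and $e\in(A\cup S)\setminus F$, put
$$v_f(\sigma)=\begin{cases}\infty&\text{if }\sigma=t(f,p)\text{ for some }p\in S,\\c_f(\sigma)&\text{otherwise,}\end{cases}\qquad v_e(\sigma)=\begin{cases}\infty&\text{if }\sigma\text{ is spread and }r_e(\sigma)\ge B,\\r_e(\sigma)&\text{otherwise.}\end{cases}$$

Clearly $v_e\approx_Br_e$. Also $v_f\approx_Br_f$. Indeed, if $r_f(\sigma)<B$, then all $\sigma$-neighbours of $f$ are in $A$, and otherwise $c_f(\sigma)\ge B$. In particular, all targets satisfy C1.

If $\sigma$ is not spread and $e\notin F$, then $v_e(\sigma)=r_e(\sigma)=c_e(\sigma)$. So each finite target entry is below $B$ or at most $|A|+1$, and hence below $C$. The definition of $F$ and (ii) give $v_o\ge r_o$.

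Conditions B1 and B3 are immediate, as is B2 for $a\in F$. For $a\in A\setminus F$ and $p\in S$, the colour $t(a,p)$ is spread, and $r_a(t(a,p))\ge B$ because $p\notin A^+$. This gives B2.

If $e\notin F$ lacks $\sigma$, then $\sigma$ is spread. The sort $p$ chosen in (i) for $\sigma^-$ has $v_p(\sigma^-)\ge r_p(\sigma^-)>c_p(\sigma^-)$. This gives B4.

Finally, let $p,q\in S$. As they are typical, there are disjoint sets of $kB$ vertices outside $F$ with profiles $\approx_B$-equivalent to $r_p$ and $r_q$, respectively. Lemma 13 gives a colour $\sigma$ with $r_p(\sigma)\geq B$ and $r_q(\sigma^-)\ge B$. It occurs on an edge outside $F$, so it is spread, and B5 follows. ∎

**Proof of Theorem 8.** Let $C_d$ be the number $C$ of Lemma 10 for $B=B_d$, and put $B_{d+1}=kC_d$. Then $\log B_{d+1}=O(k^2\log(kB_d))$, so $C_n$ is doubly exponential in $|\varphi|$. We prove two statements by induction on $d$.

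- (a) The admissible vectors of depth $d$ are closed under $\approx_{B_d}$.
- (b) For each $u\in\mathsf{Real}_d$, some $u'\ge u$ has a certificate in which all finite entries are below $C_d$, and every blueprint has $|A|<C_d$ and $|S|\le2k$.

For $d=0$, statement (a) concerns only coherence and is clear. For $d>0$, (b) at depth $d-1$ and Lemma 4 show that each vector in $\mathsf{Real}_{d-1}$ lies below one in $\mathsf{Real}_{d-1}$ whose finite entries are less than $C_{d-1}$. So ${\downarrow}\mathsf{Real}_{d-1}$ is closed under $\approx_{C_{d-1}}$, and Lemma 9 gives (a).

For (b), apply Lemma 10 to a vertex $o$ with profile $u$ in the graph of a world, and put $u'=v_o$. The targets are admissible by Lemma 2 and (a). Each of their demands has a transfer that fits a vector in $\mathsf{Real}_{d-1}$. It also fits the larger vector supplied by (b) at depth $d-1$. In rows with infinite sum, replace each finite positive entry by $1$. All finite entries are then below $C_d$, which proves (b).

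Thus a satisfiable $\varphi$ has a certificate that is a tree of depth at most $n$, with branching and node size polynomial in $C_n$ and $k$. We guess and check it in N2ExpTime. Lemma 4 gives soundness. ∎

**Proof of Theorem 11.** An instance of the tiling problem consists of a number $\ell$ in unary, a finite set of tiles with horizontal and vertical matching relations, and a distinguished tile. It asks whether the $N\times N$ square, $N=2^{2^\ell}$, can be tiled with the distinguished tile in the lower left corner. The usual encoding of Turing machines shows that this is N2ExpTime-hard (see van Emde Boas 1997). Put $M=N^2$.

We construct a sentence such that any model with expanding domains yields a tiling, and any tiling yields an **S5** model. This covers all three classes.

*Gadgets.* For modality-free formulas $\rho_i(x,y)$, write $\rho_i[a]$ for the set of $b$ satisfying $\rho_i[a,b]$ at the current world. Given a sentence $\chi$ with unary predicates $U_i$, and a unary *guard* $G$, a *gadget* is the formula
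$$\Diamond_x(G(x)\wedge\chi)\ \wedge\ \bigwedge_i\forall y\,\bigl(\rho_i(x,y)\to\Box_x(G(x)\to U_i(y))\bigr).$$
If it holds of $a$, then some successor satisfies $\chi$ and has $U_i\supseteq\rho_i[a]$ for all $i$. Gadgets will occur only positively, and each occurrence has its own guard and auxiliary predicates.

To satisfy a sentence with gadgets, we start from a single world and keep the domain constant. Whenever an occurrence $\gamma$ must hold of $a$ at $w$, we add a fresh $R_a$-successor of $w$. There the guard of $\gamma$ is $\{a\}$, all other guards are empty, $U_i\supseteq\rho_i[a]$, and $\chi$ is satisfied in the same manner. Finally we close each $R_a$ to an equivalence relation.

An $R_a$-class is a subtree all of whose edges are labelled $a$. No guard holds of $a$ at its top node. Below that node each occurrence is used at most once, since occurrences are nested in a fixed way. So the world added for $(\gamma,a,w)$ is the only one in the $R_a$-class of $w$ where the guard of $\gamma$ holds of $a$. By induction on nesting, all required gadgets are true.

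*Cardinality bounds.* We use the following formulas.

- $\mathsf{One}(\rho)$ is the gadget with $\chi=\forall x\forall y\,(U_1(x)\wedge U_1(y)\to x=y)$. It enforces $|\rho[a]|\le1$. So we can say that a binary relation is functional or inverse functional.
- $\mathsf{Size}_H(Z)$, for $H=2^h$, is a sentence enforcing $|Z|=H$. It describes a set of nodes, each with a level in $[0,h]$ written in binary by unary predicates. Exactly one node has level $0$. A child relation links each level to the next only. Each node of positive level has exactly one parent. Each node of level below $h$ has exactly one left child and one non-left child. The set $Z$ is level $h$. The sentence uses $\mathsf{One}$ and has size polynomial in $\log h$.
- $\mathsf{Most}_H(\rho)$ is the gadget with $\chi=\mathsf{Size}_H(U_1)$. It enforces $|\rho[a]|\le H$.
- $\mathsf{Sq}(\rho_1,\rho_2)$ is the gadget whose sentence $\chi$ says the following: $\mathsf{Size}_M(Z)$ holds; $U_1\subseteq Z$; $U_2\cap Z=\emptyset$; every element of $U_2$ has a $Q$-predecessor in $Z\setminus U_1$; and every $x\in Z\setminus U_1$ satisfies $\mathsf{Most}_M\bigl(U_1(y)\vee(U_2(y)\wedge Q(x,y))\bigr)$.

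The last sentence implies $|U_1|\le M$ and $|U_2|\le(M-|U_1|)^2$. So $\mathsf{Sq}$ enforces
$$|\rho_1[a]|\le M\quad\text{and}\quad|\rho_2[a]|\le(M-|\rho_1[a]|)^2.$$
Conversely, over an infinite domain, each gadget can be satisfied whenever its bounds hold, provided that $\rho_1[a]$ and $\rho_2[a]$ are disjoint in the case of $\mathsf{Sq}$. For $\mathsf{Sq}$, take $U_i=\rho_i[a]$, extend $U_1$ to $Z$, and distribute $U_2$ evenly over $Z\setminus U_1$. The modal depth of $\mathsf{Sq}$ is 3.

*The order.* Our sentence declares disjoint sets $\mathsf{Cell}$, $\mathsf{Pad}$ and $\mathsf{Pool}$ of sizes $M$, $N$ and $2M^3+3M^2+M$. The last is a disjoint union of four sets of sizes $2M^3$, $2M^2$, $M^2$ and $M$, all powers of two. The sentence further says:

- $\mathsf{Less}$ is a tournament on $\mathsf{Cell}$;
- $Q_1,\dots,Q_6\subseteq\mathsf{Cell}\times\mathsf{Pool}$, and every element of $\mathsf{Pool}$ has a $Q_i$-predecessor for some $i$;
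- every cell $x$ satisfies $\mathsf{Sq}(\mathsf{Less}(y,x),Q_i(x,y))$ for $i=1,\dots,6$.

Let $s_a$ be the out-degree of cell $a$ in the tournament, so that its in-degree is $M-1-s_a$. These conditions give $|\mathsf{Pool}|\le6\sum_a(s_a+1)^2$, that is,
$$\sum_a(s_a+1)^2\ \ge\ \sum_{i=1}^Mi^2.$$
We have $(s+1)^2=2\binom s2+3s+1$ and $\sum_as_a=\binom M2$. Also, $\sum_a\binom{s_a}2$ is the number of transitive triples. So the left-hand side is at most its value for a linear order, with equality only if all triples are transitive. That value is the right-hand side. Hence $\mathsf{Less}$ is a linear order $a_0<\dots<a_{M-1}$.

*The band.* The sentence splits the pairs $(a_i,a_j)$ with $i\le j$ into two relations, $\mathsf{Near}$ and $\mathsf{Far}$, and says:

- every cell satisfies $\mathsf{Most}_N(\mathsf{Near}(x,y))$;
- every cell with a $\mathsf{Far}$-predecessor satisfies $\mathsf{Most}_M\bigl(\mathsf{Pad}(y)\vee(\mathsf{Cell}(y)\wedge\neg\mathsf{Near}(y,x))\bigr)$, and so has at least $N$ $\mathsf{Near}$-predecessors.

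We show by induction on $j$ that $\mathsf{Near}(a_i,a_j)$ holds iff $j-N<i\le j$. If $j<N$, a $\mathsf{Far}$-predecessor would leave fewer than $N$ possible $\mathsf{Near}$-predecessors, so there is none. If $j\ge N$, each $a_i$ with $i\le j-N$ already has the $N$ $\mathsf{Near}$-successors $a_i,\dots,a_{i+N-1}$. So these $a_i$ are $\mathsf{Far}$-predecessors of $a_j$, and the remaining $N$ candidates must all be $\mathsf{Near}$-predecessors.

*The grid.* The sentence says that $\mathsf{Right}\subseteq\mathsf{Less}$ and $\mathsf{Up}\subseteq\mathsf{Far}$ are functional. Every cell with a $\mathsf{Less}$-predecessor has a $\mathsf{Right}$-predecessor, and every cell with a $\mathsf{Far}$-predecessor has an $\mathsf{Up}$-predecessor.

By induction on $j\ge N$, the $\mathsf{Up}$-predecessor of $a_j$ is $a_{j-N}$, because the earlier candidates already have their successors. So $\mathsf{Up}$ consists exactly of the pairs $(a_i,a_{i+N})$. Likewise, $\mathsf{Right}$ consists of the pairs $(a_i,a_{i+1})$.

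A predicate $\mathsf{First}$ holds of $a_0$ and of no other cell without an $\mathsf{Up}$-predecessor, and is invariant along $\mathsf{Up}$. It thus marks the $a_i$ with $N\mid i$. Finally, each cell carries exactly one tile, and $a_0$ carries the distinguished one. Tiles match vertically along $\mathsf{Up}$, and horizontally along those $\mathsf{Right}$-edges that do not end in $\mathsf{First}$.

The sentence has polynomial size, and any model yields a tiling. Conversely, given a tiling, interpret the predicates as described over a countably infinite domain. Since $|\mathsf{Pool}|=6\sum_{i=1}^Mi^2$, the pool can be distributed within the bounds. All gadgets can then be satisfied, which gives an **S5** model. ∎

## E Proofs for Section 7

**Proof of Theorem 12.** (1) It is undecidable whether a system of equations of the forms $z=1$, $z=z'$, $z=z'+z''$ and $z=z'\cdot z''$, with distinct variables within each equation, has a solution in $\mathbb N$ (Matiyasevich 1993). Represent the variables by pairwise disjoint unary predicates $A_z$.

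Using $\mathsf{One}$ from Appendix D, we can say that a fresh relation is a bijection between two definable sets. Together with equality, this expresses the first three forms.

For multiplication, extend a gadget with the conjuncts
$$\forall y\,\bigl(\neg\rho_i(x,y)\to\Box_x(G(x)\to\neg U_i(y))\bigr).$$
With constant domains, the witnessing successor then has $U_i=\rho_i[a]$. Let $\mathsf{Eq}(\rho_1,\rho_2)$ be the extended gadget whose sentence $\chi$ asserts a bijection between $U_1$ and $U_2$. It enforces $|\rho_1[a]|=|\rho_2[a]|$.

For $z=z'\cdot z''$, say that a fresh relation $Q$ is contained in $A_{z'}\times A_z$, that every element of $A_z$ has exactly one $Q$-predecessor, and that every $x\in A_{z'}$ satisfies $\mathsf{Eq}(Q(x,y),A_{z''}(y))$. This gives $|A_z|=|A_{z'}|\cdot|A_{z''}|$.

A model with a finite constant domain thus yields a solution. Conversely, given a solution, take as domain a disjoint union of sets of the required sizes and one further element. The gadgets $\mathsf{One}$ and $\mathsf{Eq}$ need no spare elements, so the construction of Appendix D, with $U_i=\rho_i[a]$, yields an **S5** model over this domain.

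(2) We use the following result (Kopczyński and Tan 2015; see also Benedikt, Kostylev, and Tan 2024). Given a $C^2$ sentence and unary predicates $P_1,\dots,P_l$, one can compute a Presburger formula defining the set of tuples $(|P_1|,\dots,|P_l|)$ realised in the finite models of the sentence.

Redefine $\mathsf{Real}_d$ and admissibility using only finite domains and vectors over $\mathbb N$. The proofs of Lemmas 2 and 9 apply unchanged. We compute a Presburger definition of $\mathsf{Real}_d$ by induction on $d$.

The definition of $\mathsf{Real}_{d-1}$, if $d>0$, gives a Presburger definition of the admissible vectors of depth $d$. By Dickson's Lemma, the complement of ${\downarrow}\mathsf{Real}_{d-1}$ has finitely many minimal elements. So ${\downarrow}\mathsf{Real}_{d-1}$ is closed under $\approx_C$ for all large $C$. By Lemma 9, or directly if $d=0$, the admissible vectors are closed under $\approx_B$ for some $B$. We find such a $B$ by search, since this closure property is a Presburger sentence.

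We can now write a $C^2$ sentence, with one binary predicate per type, whose finite models are the finite $d$-graphs with admissible profiles. Add a singleton predicate for a vertex $o$ and, for each $\tau$, a unary predicate for the $\tau$-neighbours of $o$. By Lemma 2, the tuples of cardinalities of the latter predicates are exactly the vectors in $\mathsf{Real}_d$. The cited result gives the required definition.

Finally, we test whether $u(\tau)>0$ for some $u\in\mathsf{Real}_n$ and $\tau\ni\varphi$. ∎
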